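\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\lF}{\underline{F}}
\newcommand{\uF}{\overline{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\thefigure}{\Roman{figure}}

\begin{document}

\title{\textbf{Extreme Points of Monotone Function Intervals:\\ A Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zentefis (2024) describe the extreme points of the set of monotone functions lying between two monotone bounds. We give a short, self-contained proof that rests on one explicit perturbation of a function's values. The proof covers arbitrary bounds, and it shows that the original statement misses some extreme points when the bounds jump. We supply the missing cases and determine exactly which bounds are affected. For all other bounds, including all continuous ones, we obtain the original statement unchanged.
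\end{abstract}

\noindent\textbf{JEL classification:} C61, C65, D82\\
\textbf{Keywords:} Extreme points, monotone functions, pointwise dominance, level sets

\section{Introduction}

Many design problems in economics ask for a nondecreasing function that stays above a floor and below a ceiling. A security under limited liability is one example, and a distribution restricted by first-order stochastic dominance is another. \citet{YZ} call such a feasible set a \emph{monotone function interval}. Their main theorem says that a member is an extreme point exactly when, wherever it is off both bounds, it consists of flat pieces that each meet a bound at one end.

In this paper, we prove this characterization by perturbing the values of a function instead of working on a piece of its domain. If $H$ is nondecreasing and right-continuous, then so is $\varphi\circ H$ for every continuous nondecreasing $\varphi$. We take $\varphi$ to be the identity plus or minus a small tent. Only the two bounds then need checking, and one chain of inequalities does so.

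The proof also uncovers an omission. A flat piece can be held in place by contact with a bound \emph{just outside} its half-open interval, as in Figure~\ref{fig}. The original statement leaves out this possibility, and so its ``only if'' part is false for some discontinuous bounds.\footnote{Statements and theorem numbers attributed to \citet{YZ} refer to the arXiv version dated April 12, 2024.} Theorem~\ref{thm} is the corrected characterization, valid for all bounds. For continuous bounds it is the original theorem. Proposition~\ref{prop} goes further and proves the original statement for every pair of bounds for which it is true.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\draw[->] (0,0)--(1.35,0) node[right] {$x$};
\draw[->] (0,0)--(0,1.15);
\draw[blue,line width=3pt] (0,0)--(0.5,0.5) (0.5,1)--(1.25,1);
\draw[blue,dashed] (0.5,0.5)--(0.5,1);
\draw[red,line width=2pt] (0,0)--(1,0) (1,1)--(1.25,1);
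\draw[dashed] (1,0)--(1,1);
\draw[very thick] (0,0)--(0.5,0.5)--(1,0.5) (1,1)--(1.25,1);
\fill[blue] (0.5,1) circle (0.018);
\fill (1,1) circle (0.018);
\draw[fill=white] (1,0.5) circle (0.018);
\node[blue,above] at (0.75,1) {$\uF$};
\node[above] at (0.75,0.5) {$H$};
\node[red,above] at (0.75,0) {$\lF$};
\node[below] at (0.5,0) {$1/2$};
\node[below] at (1,0) {$1$};
\node[left] at (0,0.5) {$1/2$};
\node[left] at (0,1) {$1$};
\end{tikzpicture}
\caption{An Extreme Point Held in Place by a Left Limit}
\label{fig}
\end{figure}

\paragraph{Related Literature.}
The closest work is \citet{YZ}, which contains the only earlier proof we know for two general bounds on the real line. The form of the theorem, the substance of the sufficiency argument, and the idea of perturbing inside a rectangle between the bounds are theirs. For necessity, they locate the rectangle using generalized inverses and a continuity argument in two variables. They then invoke the classification of extreme points of uniformly bounded monotone functions, paste the resulting decomposition into $H$, and count three classes of intervals. In comparison, we read the rectangle off the endpoints of a level set and write the perturbation down. There is no inverse, pasting, or outside theorem, and countability follows because level sets are disjoint.

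The tent itself is a standard device. The perturbation $H\pm\min\{H,1-H\}$ is the textbook way to show that extreme monotone functions into $[0,1]$ take only the values $0$ and $1$ (see \citealp[Chapter~2]{B}). Working with whole level sets is also familiar in finite dimensions. \citet{S} shifts maximal flat pieces of distribution functions between two bounds on a finite domain, and \citet{P} describes the faces of marked order polyhedra through blocks on which a monotone map is constant.

In economics, \citet{KMS} study extreme points under majorization, \citet{AU} treat intervals of convex functions, and \citet{YY} treat monotone functions of several variables. \citet{KW} simplify a different result of Yang and Zentefis, the characterization of distributions of posterior quantiles, by avoiding extreme points altogether.

\paragraph{Outline.}
Section~\ref{s2} states the characterization and explains the argument. Section~\ref{s3} examines bounds with jumps. Section~\ref{s4} concludes. Complete proofs are in the Appendix.

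\section{Extreme Points and Level Sets}\label{s2}

\subsection{Notation}

Write $\mathcal F$ for the nondecreasing, right-continuous functions $\R\to\R$. Fix $\lF\le\uF$ in $\mathcal F$, and put
\[
\I:=\{H\in\mathcal F\mid \lF\le H\le\uF\}.
\]
For $G\in\mathcal F$, the left limit at $x$ is $G(x^-)$. Intervals may be unbounded, with $[-\infty,b)$ read as $(-\infty,b)$. At infinite endpoints we set
\[
G(-\infty):=\inf G,\qquad G(\infty^-):=\sup G,\qquad G((-\infty)^-):=-\infty,\qquad G(\infty):=\infty .
\]
Countable collections may be finite or empty. As for any convex set, $H\in\I$ is an extreme point if and only if $D=0$ is the only function for which both $H+D$ and $H-D$ lie in $\I$.

\subsection{Characterization of the Extreme Points}

\begin{thm}[Extreme Points of $\I$]\label{thm}
A function $H\in\I$ is an extreme point of $\I$ if and only if there is a countable collection of nonempty intervals $[a,b)$ with the following properties.
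\begin{enumerate}
\item At every $x$ outside their union, $H(x)\in\{\lF(x),\uF(x)\}$.
\item On each interval $[a,b)$ of the collection, $H$ equals a constant $c$, and at least one of these equalities holds:
\[
\begin{array}{ll}
\textup{(i)}\ \ \uF(a)=c, \qquad\qquad& \textup{(iii)}\ \ H(a^-)=\uF(a^-)=c,\\[4pt]
\textup{(ii)}\ \ \lF(b^-)=c, & \textup{(iv)}\ \ H(b)=\lF(b)=c.
\end{array}
\]
\end{enumerate}
\end{thm}

Theorem~1 of \citet{YZ} is this statement with (iii) and (iv) deleted. We call it the \emph{original statement}. By our conventions, (iii) requires $a$ to be finite and (iv) requires $b$ to be finite. Hence, when the bounds are continuous, (iii) implies (i), (iv) implies (ii), and the two statements coincide.

The proof is in Appendix~\ref{a1}, and its idea is as follows. For sufficiency, a perturbation $D$ that is feasible in both directions can vary no more than $H$ does, and it must vanish where $H$ meets a bound. Contact at one end of a flat piece therefore forces $D=0$ on the whole piece.

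For necessity, suppose that $\lF\le s$ and $\uF\ge t$ wherever $s<H<t$. Then adding or subtracting
\begin{equation}\label{tent}
D:=\max\{0,\min\{H-s,\,t-H\}\}
\end{equation}
keeps $H$ in $\I$, so an extreme point takes no value in $(s,t)$. We apply this twice at a point where $H$ is off both bounds. A band just above the value of $H$ shows that $H$ is flat to the right of the point. A band around that value shows that the flat piece satisfies one of (i)--(iv).

\begin{rem}
The same perturbation gives a criterion on any totally ordered domain, with arbitrary bounds that may be nonmonotone or infinite, and with or without a one-sided continuity requirement on $H$. Let $g:=\min\{H-\lF,\uF-H\}$. Then $H\in\I$ is extreme if and only if
\[
\inf_y\big\{|H(x)-H(y)|+g(y)\big\}=0\quad\text{for every }x.
\]
Sufficiency is inequality \eqref{ineq} below. Conversely, if the infimum exceeds $\varepsilon>0$ at $x$, take $s=H(x)-\varepsilon$ and $t=H(x)+\varepsilon$ in \eqref{tent}. Then $0\le D\le g$ and $D(x)=\varepsilon$. As $H\pm D$ are continuous nondecreasing functions of $H$, both lie in $\I$. The criterion is similar in spirit to that of \citet{F} for Lipschitz functions.
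\end{rem}

\section{Bounds with Jumps}\label{s3}

The following example, drawn in Figure~\ref{fig}, shows that the original statement can fail even when both bounds are distribution functions.

\begin{ex}\label{ex}
Let $\lF(x):=\mathbf 1\{x\ge1\}$. Let $\uF(x):=\max\{x,0\}$ for $x<1/2$ and $\uF(x):=1$ for $x\ge1/2$. Let $H$ equal $1/2$ on $[1/2,1)$ and $\uF$ elsewhere.

If $H$ is the average of $H_1,H_2\in\I$, then both equal $\uF$ outside $[1/2,1)$. By monotonicity, both are at least $1/2$ on $[1/2,1)$, and so both equal $1/2$ there. Thus $H$ is extreme.

However, $H(1/2)$ lies strictly between the bounds, so some interval must cover the point $1/2$. As $H$ is constant on it, this interval is $[1/2,b)$ with $b\le1$. Since $\uF(1/2)=1$ and $\lF(b^-)=0$, neither (i) nor (ii) holds.
\end{ex}

Here the upper bound rises to the level of the flat piece and then jumps. That configuration and its mirror image are the only obstacles.

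\begin{prop}[Scope of the Original Statement]\label{prop}
The original statement holds for the pair $(\lF,\uF)$ if and only if no $z\in\R$ satisfies either of the following:
\begin{enumerate}
\item[\textup{(A)}] $\lF(z)<\uF(z^-)<\uF(z)$, and $\uF(y)<\uF(z^-)$ for all $y<z$.
\item[\textup{(B)}] $\lF(z^-)<\lF(z)<\uF(z^-)$, and $\lF(y)>\lF(z)$ for all $y>z$.
\end{enumerate}
\end{prop}

In particular, the original statement is correct for continuous bounds and for step functions with finitely many jumps.

Case (A) does arise in applications. Consider the bounds that \citet[Theorem~3]{YZ} use to study unique posterior medians, with a uniform prior on $[0,1]$ and perturbation parameter $\varepsilon\in(0,1/2)$. The upper bound is strictly increasing on $[0,1/2]$, and
\[
\lF(1/2)=\frac{2\varepsilon}{1+2\varepsilon}<\uF(1/2^-)=\frac{1}{1+2\varepsilon}<\uF(1/2)=1 .
\]
An argument that runs through all extreme points of this set must therefore allow for (iii). This observation concerns the list of extreme points. It is not a counterexample to their results on quantiles.

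\section{Conclusion}\label{s4}

One tent-shaped perturbation, applied to the values of a function, suffices to identify the extreme points of every monotone function interval. It proves the theorem of Yang and Zentefis wherever that theorem holds and completes it elsewhere.

The argument has a limitation. The tent need not preserve integrals, so it does not by itself handle additional linear constraints, such as those that appear in security design.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Theorem \ref{thm}}\label{a1}

\paragraph{Sufficiency.}
Let $H$ satisfy 1 and 2, and let $H\pm D\in\I$. Monotonicity of $H\pm D$ gives $|D(x)-D(y)|\le|H(x)-H(y)|$. For either bound $B\in\{\lF,\uF\}$, feasibility gives $|D(y)|\le|H(y)-B(y)|$. Hence
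\begin{equation}\label{ineq}
|D(x)|\le|H(x)-H(y)|+|H(y)-B(y)|\quad\text{for all }x,y.
\end{equation}
If $x$ is outside the intervals, take $y=x$. If $x\in[a,b)$, take $y\downarrow a$, $y\uparrow b$, $y\uparrow a$, or $y=b$ in case (i), (ii), (iii), or (iv), respectively. With the appropriate bound $B$, the right side tends to $0$. Thus $D=0$.

\paragraph{Necessity.}
Let $H$ be an extreme point.

\begin{lem}\label{lem}
For $-\infty\le p<q\le\infty$, put
\[
s:=\max\{H(p^-),\lF(q^-)\},\qquad t:=\min\{H(q),\uF(p)\}.
\]
Then no $x$ satisfies $s<H(x)<t$.
\end{lem}

\begin{proof}
Suppose that some $x$ does. Then $s$ and $t$ are finite, and the function $D$ in \eqref{tent} is nonzero. We have $H\pm D=\varphi_\pm\circ H$, where
\[
\varphi_\pm(u):=u\pm\max\{0,\min\{u-s,\,t-u\}\}.
\]
These maps are continuous and piecewise linear with slopes in $\{0,1,2\}$, so $H\pm D\in\mathcal F$. Wherever $D(y)\ne0$, we have $H(p^-)<H(y)<H(q)$, so $p\le y<q$ and
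\[
\lF(y)\le\lF(q^-)\le s\le H(y)\pm D(y)\le t\le\uF(p)\le\uF(y).
\]
Thus $H\pm D\in\I$, a contradiction.
\end{proof}

Fix any $x$ with $\lF(x)<c:=H(x)<\uF(x)$. Let $a$ and $b$ be the infimum and supremum of the level set $\{H=c\}$. Then $H<c$ to the left of $a$, $H=c$ on $[a,b)$, and $H>c$ to the right of $b$.

\medskip
\noindent\emph{Step 1: $x\in[a,b)$.}
Otherwise $x=b$. Take $p=x$ and, by right-continuity, $q>x$ with $\lF(q)<c$. Then $s\le c<t$. As $y\downarrow x$, the value $H(y)$ tends to $c$ from strictly above, and so it enters $(s,t)$. This contradicts Lemma~\ref{lem}.

\medskip
\noindent\emph{Step 2: one of \textup{(i)--(iv)} holds.}
Suppose that all four fail. From (i) and (ii), $\lF(b^-)<c<\uF(a)$.
\begin{itemize}
\item If $H(a^-)<c$, take $p=a$. Otherwise $\uF(a^-)>c$, because (iii) fails, and we take $p<a$ with $\uF(p)>c$. Either way, $H(p^-)<c<\uF(p)$.
\item If $H(b)>c$, take $q=b$. Otherwise $\lF(b)<c$, because (iv) fails, and we take $q>b$ with $\lF(q)<c$. Either way, $\lF(q^-)<c<H(q)$.
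\end{itemize}
Thus $s<H(x)<t$, again contradicting Lemma~\ref{lem}.

\medskip
The intervals $[a,b)$ obtained in this way satisfy 2 and cover every point at which $H$ is off both bounds, which gives 1. Distinct intervals lie in distinct level sets, and each contains a rational number, so there are countably many. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop}}

Suppose that no point satisfies (A) or (B). The ``if'' part of the original statement is contained in Theorem~\ref{thm}. For the ``only if'' part, let $H$ be extreme and let $[a,b)$ be one of the intervals constructed in Appendix~\ref{a1}. Assume that (i) and (ii) fail, so that $\lF(b^-)<c<\uF(a)$. We rule out (iii) and (iv), which contradicts Step~2.

Under (iii), $\lF(a)<c=\uF(a^-)<\uF(a)$. Since (A) fails at $a$, some $p<a$ has $\uF(p)=c$. With $q=a$, we get $s<c=t$. But $H(y)$ tends to $c$ from strictly below as $y\uparrow a$, contradicting Lemma~\ref{lem}.

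Under (iv), $\lF(b^-)<c=\lF(b)<\uF(b^-)$. Since (B) fails at $b$, some $q>b$ has $\lF(q)=c$. With $p=b$, we get $s=c<t$. But $H(y)$ tends to $c$ from strictly above as $y\downarrow b$, contradicting Lemma~\ref{lem}.

Conversely, suppose that some $z$ satisfies (A) or (B).
\begin{itemize}
\item Under (A), put $a:=z$ and $c:=\uF(z^-)$, and choose $b>z$ with $\lF(b)<c$. Let $H$ equal $c$ on $[a,b)$ and $\uF$ elsewhere.
\item Under (B), put $b:=z$ and $c:=\lF(z)$, and choose $a<z$ with $\uF(a)>c$. Let $H$ equal $c$ on $[a,b)$ and $\lF$ elsewhere.
\end{itemize}
In both cases $H\in\I$, and $H$ is extreme by Theorem~\ref{thm}, through (iii) and (iv), respectively. Also, $\lF(b^-)<c<\uF(a)$, so $H(a)$ lies strictly between the bounds. The level set $\{H=c\}$ is $[a,b)$ or $[a,b]$. Hence any half-open interval that covers $a$ and on which $H$ is constant has the form $[a,b')$ with $b'\le b$, and it satisfies neither (i) nor (ii). The original statement therefore fails. \hfill$\blacksquare$

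\end{document}
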